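\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Stability of dark--bright solitons]{\bf Orbital stability of dark--bright solitons in coupled defocusing Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dark--bright soliton of two coupled defocusing nonlinear Schr\"odinger (NLS) equations is a density dip in one component which traps a pulse in the other. We study its orbital stability in the energy space. First, for every miscible coupling, a standing soliton is stable or unstable according to the sign of an explicit integral, and both signs occur. The proof uses an exponentially weighted space in which the gapless linearized operator has discrete spectrum. Second, traveling solitons which minimize the energy at fixed mass and momentum exist and form a stable set for all couplings, with no restriction on the mass in the immiscible case. Outside a countable set of masses and momenta, each of them is stable by itself. Third, every member of the explicit two-parameter family of the Manakov system is orbitally stable.
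\end{abstract}

\maketitle

\section{Introduction}

A mixture of two Bose--Einstein condensates with equal atomic masses, or a pair of incoherent beams in a defocusing Kerr medium, is described by the system
\begin{equation}\label{nls}
\left\{\begin{array}{l}
iu_t+u_{xx}+2(1-|u|^2-\alpha|v|^2)u=0,\\
iv_t+v_{xx}+2(\alpha-\alpha|u|^2-\beta|v|^2)v=0,
\end{array}\right.
\end{equation}
where $\alpha>0$, $\beta\geq0$, and $|u|\to1$, $v\to0$ as $|x|\to\infty$. For $\alpha=\beta=1$ this is the integrable Manakov system. It has the dark--bright solitons \cite{SK,BA}
\begin{equation}\label{manakov}
u=\frac{\kappa\tanh(\kappa\xi)+ic}{r},\qquad
v=\frac{\kappa\sqrt{1-r^2}}{r}\,\sech(\kappa\xi)\,e^{icx+i(\kappa^2-c^2)t},
\end{equation}
where $\xi=x-2ct$, $\kappa>0$, $c\in\R$, and $r:=\sqrt{\kappa^2+c^2}<1$. Such solitons have been observed in condensates \cite{Becker}; see \cite{KF} for a survey.

For $v=0$ the stability theory is well developed. Moving dark solitons were treated in \cite{Lin,BGS,Chiron}, and the black soliton in \cite{DMG,BGSS,GS,Chiron}. A recent extension to quasilinear equations is \cite{LeQ}.

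\subsection{Dark--bright solitons for general couplings}

The mixture is called miscible if $\delta:=\beta-\alpha^2\geq0$ and immiscible if $\delta<0$. Exact solutions for non-integrable couplings were studied numerically in \cite{Yan}. For $\beta=0$, traveling waves were obtained by bifurcation in \cite{Maris} and by constrained minimization in \cite{Alhelou}. L\'opez-Mart\'inez \cite{LM} constructed dark--bright waves variationally, with prescribed momentum and bright mass.

The closest stability result is due to Kowalczyk, Mederski and Miranda \cite{KMM}. They proved global well-posedness for a coupled defocusing system and orbital stability of its solitons with $v=0$ under two-component perturbations. They state the stability of waves with a nonzero bright component as an open problem \cite[Remark 1.2]{KMM}. This is the problem addressed here. We are not aware of an earlier proof of orbital stability even for the family (\ref{manakov}).

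\subsection{Motivations}

A standing dark--bright soliton presents two difficulties. Its dark component vanishes, so hydrodynamic variables cannot be used. Moreover, the second variation of the energy has no spectral gap in $L^2(\R)$.

Pelinovsky and Plum \cite{PP} met the same difficulties for the black soliton $\varphi=\tanh$ of an NLS equation with intensity-dependent dispersion. They showed that the linearized operator has discrete spectrum in $L^2(\R,(1-\varphi^2)dx)$. They then obtained coercivity by keeping the change of density as a separate variable. The weighted norm and this use of the density go back to Gravejat and Smets \cite{GS}, and were applied to domain walls in \cite{CPP}.

We carry this idea over to (\ref{nls}). For a standing soliton with profile $(\varphi,\psi)$, the right weight is $1-\varphi^2-\alpha\psi^2$. It is not explicit, but it is positive for every miscible coupling, and the two lowest eigenfunctions in the weighted space are still $1$ and $\varphi$.

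\subsection{Summary of results}

For standing solitons in miscible mixtures, the weighted space reduces orbital stability to the sign of one integral. The bright mass enters this integral with the destabilizing sign, and some dark--bright solitons are indeed unstable.

For traveling solitons we minimize the energy at fixed bright mass and total momentum, following the scheme of Cazenave and Lions \cite{CL}. Minimization with two constraints and rearrangements were used for such systems in \cite{LM}. The scheme gives only the stability of a set. We pass to individual solitons by an oscillation argument for the linearized system, combined with analyticity. For the Manakov system, the standing and traveling results together cover the whole family (\ref{manakov}).

\subsection{Organization of the manuscript}

Section \ref{sec-cons} introduces the conserved quantities and Section \ref{sec-main} states the theorems. Section \ref{sec-weight} develops the weighted spectral theory, which is applied to standing solitons in Section \ref{sec-standing}. Traveling solitons are constructed in Section \ref{sec-travel} and treated individually in Section \ref{sec-individual}. Section \ref{sec-concl} lists what remains open. Two technical lemmas are proved in the appendices.

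\section{Conserved quantities}\label{sec-cons}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\R)$. Let
$$
\cH^1:=\{w\in H^1_{\rm loc}(\R):\ w'\in L^2(\R)\},\qquad \|w\|_{\cH^1}^2:=\|w'\|^2+\|\sech(\cdot)w\|^2 .
$$
Since $|w(x)-w(0)|\leq|x|^{1/2}\|w'\|$, any continuous, positive, exponentially decaying weight gives an equivalent norm, and $\cH^1$ embeds compactly into the $L^2$ space with that weight. Since $w(x)=o(|x|^{1/2})$ at infinity, truncation shows that $C_c^\infty(\R)$ is dense in $\cH^1$.

The energy space and its distance are
\begin{gather*}
\Sigma:=\{U=(u,v)\in\cH^1\times H^1(\R):\ 1-|u|^2\in L^2(\R)\},\\
\cD(U,\tilde U)^2:=\|u-\tilde u\|_{\cH^1}^2+\||u|^2-|\tilde u|^2\|^2+\|v-\tilde v\|_{H^1}^2 .
\end{gather*}
For $U\in\Sigma$ we have $|u|-1\in H^1(\R)$. Hence $u$ is bounded, and convergence in $\Sigma$ implies uniform convergence of $|u|$. The energy, the bright mass, and the momentum are
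\begin{align*}
E(U)&:=\int_\R\left[|u'|^2+|v'|^2+(1-|u|^2-\alpha|v|^2)^2+\delta|v|^4\right]dx,\qquad N(U):=\|v\|^2,\\
P(U)&:=\int_{-R}^R j\,dx-\arg u\Big|_{-R}^{R}+\int_{|x|>R}(1-|u|^{-2})j\,dx+\int_\R\im(\bar vv')\,dx .
\end{align*}
Here $j:=\im(\bar uu')$, and $R$ is any number such that $u\neq0$ for $|x|\geq R$. As in \cite{BGSS}, $P$ takes values in $\R/2\pi\mathbb Z$ and does not depend on $R$. All three functionals are continuous on $\Sigma$.

The following lemma is standard; compare \cite{Gallo,KMM}.

\begin{lemma}\label{lem-gwp}
For every $U_0\in\Sigma$, system (\ref{nls}) has a unique solution with $U(0)=U_0$ and $U-U_0\in C(\R,H^1\times H^1)$. It conserves $E$, $N$, and $P$.
\end{lemma}

\begin{proof}
Let $u_*$ be a mollification of $u_0$. Then $u_0-u_*\in H^1$, while $u_*'$ and $1-|u_*|^2$ belong to every $H^k$. The pair $(u-u_*,v)$ solves a Schr\"odinger system whose nonlinearity is locally Lipschitz on $H^k\times H^k$ for $k\geq1$. This gives local well-posedness and persistence of regularity.

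For smooth data, $E$ and $N$ are conserved by integration by parts. The time derivative of $\im(\bar uu_x+\bar vv_x)$ is the $x$-derivative of a flux with equal limits at $\pm\infty$, and $\partial_t\arg u\to0$ at $\pm\infty$. Hence $P$ is conserved too. The general case follows by density.

By the inequality $\|v\|_{L^4}^4\leq\|v\|^3\|v'\|$, the values of $E$ and $N$ control $\|u'\|$, $\|1-|u|^2\|$, and $\|v\|_{H^1}$. The nonlinearity is then bounded in $L^2$, so $\|u-u_*\|$ grows at most linearly and the solution is global.
\end{proof}

The functionals $E,N,P$ are invariant under the symmetries
$$
T(u,v)=(e^{i\theta_1}u(\cdot+x_0),\,e^{i\theta_2}v(\cdot+x_0)),\qquad \theta_1,\theta_2,x_0\in\R .
$$
We put $\dist(U,\Phi):=\inf_T\cD(TU,\Phi)$. Along a solution this is a continuous function of time, because $\cD(TU(t),TU(s))\leq C\|U(t)-U(s)\|_{H^1}$ uniformly in $T$.

\section{Main results}\label{sec-main}

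We call a set $\cG\subset\Sigma$ \emph{orbitally stable} if for every $\varepsilon>0$ there is $\varepsilon'>0$ such that
$$
\inf_{\Phi\in\cG}\cD(U_0,\Phi)<\varepsilon'\quad\Longrightarrow\quad\sup_{t\in\R}\,\inf_{\Phi\in\cG}\dist(U(t),\Phi)<\varepsilon .
$$
A soliton $\Phi$ is orbitally stable if $\{\Phi\}$ is, and orbitally unstable otherwise.

Solitons have the form
\begin{equation}\label{wave}
u=f(\xi)e^{i\theta(\xi)},\qquad v=g(\xi)e^{icx+i(\omega-c^2)t},\qquad \theta'=c(1-f^{-2}),\quad\theta(0)=0,
\end{equation}
where $\xi=x-2ct$. With $\zeta:=1-f^2-\alpha g^2$, the real profiles satisfy
\begin{equation}\label{ode}
f''=\left[c^2(f^{-4}-1)-2\zeta\right]f,\qquad g''=\left[\omega+2\delta g^2-2\alpha\zeta\right]g .
\end{equation}
For $c=0$ all terms containing $c$ are omitted, and $f$ may change sign.

A \emph{standing dark--bright soliton} is a solution $(f,g)=(\varphi,\psi)=:\Phi\in\Sigma$ of (\ref{ode}) with $c=0$ and $\omega>0$, such that $\varphi$ is odd and positive on $(0,\infty)$, and $\psi$ is even and positive. We associate with it the number
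\begin{equation}\label{Delta}
\Delta:=\int_\R\left[\psi^2+\frac{(1-\varphi^2)^2}{\varphi^2}-\frac{1}{k^2x^2}\right]dx,\qquad k:=\varphi'(0).
\end{equation}
Let $\omega_0:=\frac14(\sqrt{1+8\alpha}-1)^2$, so that $-\omega_0$ is the lowest eigenvalue of $-\partial_x^2-2\alpha\sech^2x$. Our first result (Sections \ref{sec-weight} and \ref{sec-standing}) concerns these solitons.

\begin{theorem}\label{th-standing}
Let $\delta\geq0$ and $\omega>0$. A standing dark--bright soliton $\Phi$ exists if and only if $\omega<\omega_0$, and it is unique.
\begin{itemize}
\item If $\Delta<0$, then $\Phi$ is orbitally stable. More precisely, there is $C>0$ such that $\sup_t\dist(U(t),\Phi)\leq C\,\cD(U_0,\Phi)$ whenever $\cD(U_0,\Phi)$ is small.
\item If $\Delta>0$, then the linearized equation has a positive eigenvalue and $\Phi$ is orbitally unstable.
\end{itemize}
We have $\Delta<0$ if $\omega$ is close to $\omega_0$. We have $\Delta>0$ if $\alpha\leq0.3$ and $\omega+\delta$ is small enough, depending on $\alpha$.
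\end{theorem}

\begin{remark}
Formally, $\Delta=dP/dc$ at $c=0$. For one equation, the corresponding criterion is due to Barashenkov \cite{Bar}, with proofs in \cite{DMG,Chiron}.
\end{remark}

\begin{remark}\label{rem-exact}
The pair $\varphi=\tanh\kappa x$, $\psi=A\sech\kappa x$ solves (\ref{ode}) if $\omega=\kappa^2=1-\alpha A^2=\alpha-\beta A^2$, see \cite{Yan}. In this case $\Delta=(2A^2-4)/\kappa$. Such solutions exist for $\alpha=\beta=1$ with any $\kappa\in(0,1)$, and for $\alpha>1$, $\delta>0$ with $\kappa^2=\delta/(\beta-\alpha)$. All of these have $A^2<1$ and are therefore stable.
\end{remark}

The second result (Section \ref{sec-travel}) concerns traveling solitons. For $m>0$ and $0<p<\pi$, a \emph{ground state} is a minimizer of
$$
e(m,p):=\inf\{E(U):\ U\in\Sigma,\ N(U)=m,\ P(U)=p\}.
$$
Negative momenta are covered by reflection. We set $m_*(p):=\infty$ if $\delta\leq0$, and
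$$
m_*(p):=p\sqrt{\frac\beta\delta}\left[1+\frac{64\beta}{\alpha(\pi-p)^2}\right]^{-1}\quad\mbox{if }\delta>0 .
$$
Note that $m_*(p)\to\infty$ as $\beta\downarrow\alpha^2$.

\begin{theorem}\label{th-travel}
Let $0<p<\pi$ and $0<m<m_*(p)$. Then ground states exist. Up to the symmetries, each of them is a soliton (\ref{wave}) at $t=0$ with $0<c<1$, $\omega>0$, and even positive profiles such that $f'>0>g'$ on $(0,\infty)$. The set $\cG(m,p)$ of ground states of this form is compact and orbitally stable.
\end{theorem}

The last two results (Section \ref{sec-individual}) concern individual solitons.

\begin{theorem}\label{th-individual}
Fix $\alpha>0$ and $\beta\geq0$. For all pairs $(m,p)$ in Theorem \ref{th-travel}, with at most countably many exceptions, the set $\cG(m,p)$ is finite and each of its elements is orbitally stable.
\end{theorem}

\begin{theorem}\label{th-manakov}
Let $\alpha=\beta=1$. Every soliton (\ref{manakov}) is orbitally stable. If $c>0$, it is the unique ground state with its mass and momentum, up to the symmetries.
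\end{theorem}

\section{Linear operators in the exponentially weighted space}\label{sec-weight}

Solutions of (\ref{ode}) in $\Sigma$ satisfy two identities, which are checked by differentiation:
\begin{gather}
f'^2+g'^2=\zeta^2+\delta g^4+\omega g^2-c^2(f^{-1}-f)^2,\label{first}\\
-\zeta''+4(f^2+\alpha^2g^2)\zeta=2f'^2+2\alpha g'^2+2c^2(f^{-2}-f^2)+2\alpha g^2(\omega+2\delta g^2).\label{maxp}
\end{gather}

In this section and the next one, $\delta\geq0$ and $\Phi=(\varphi,\psi)$ is a standing dark--bright soliton. It tends to the hyperbolic equilibria $(\pm1,0)$, so the convergence is exponential. The right-hand side of (\ref{maxp}) is positive, so $\zeta$ has no nonpositive minimum. Thus
$$
\zeta=1-\varphi^2-\alpha\psi^2>0 .
$$
Consequently $\varphi$ is strictly concave on $(0,\infty)$ and $\varphi'>0$. We introduce the space $\cH:=L^2(\R,\zeta\,dx)$ and the forms
$$
Q_1(w):=\int_\R\left[|w'|^2-2\zeta|w|^2\right]dx,\qquad
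Q_2(w):=\int_\R\left[|w'|^2+(\omega+2\delta\psi^2-2\alpha\zeta)|w|^2\right]dx
$$
on $\cH^1$ and $H^1(\R)$ respectively. Since $\psi$ is a positive eigenfunction, $Q_2\geq0$ and its kernel is spanned by $\psi$. The next lemma extends the description of the operator $\mathcal L_-$ in \cite[Theorem 1]{PP}.

\begin{lemma}\label{lem-spectrum}
The operator $-\zeta^{-1}\partial_x^2-2$ defined by $Q_1$ in $\cH$ has discrete spectrum. Its nonpositive eigenvalues are $-2$ and $0$. They are simple, with eigenfunctions $1$ and $\varphi$.
\end{lemma}

\begin{proof}
The spectrum is discrete because $\cH^1$ embeds compactly into $\cH$. Clearly $1$ and $\varphi$ are eigenfunctions. Let $w$ be a real eigenfunction with eigenvalue $\nu\leq0$ and $(w,1)_\cH=0$. It vanishes at some $x_0$, and by reflection we may take $x_0\geq0$. Testing the equation with $h:=w\mathbf 1_{x>x_0}$ gives
$$
0\geq\nu\|h\|_\cH^2=Q_1(h)=\int_0^\infty\varphi^2\left|(h/\varphi)'\right|^2dx .
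$$
Hence $h$ is a multiple of $\varphi$ on $(0,\infty)$. By uniqueness for the differential equation, $w$ is a multiple of $\varphi$.
\end{proof}

Let $S:=E+\omega N$. For $U\in\Sigma$ put $\eta:=|u|^2-\varphi^2+\alpha(|v|^2-\psi^2)$. Expanding the squares in $E$ gives the exact formula
\begin{equation}\label{exact}
S(U)-S(\Phi)=Q_1(u-\varphi)+Q_2(v-\psi)+\|\eta\|^2+\delta\||v|^2-\psi^2\|^2 .
\end{equation}
Lemma \ref{lem-spectrum} and (\ref{exact}) also hold for $\Phi=(\tanh,0)$. In that case $Q_2\geq0$ exactly when $\omega\geq\omega_0$.

\begin{lemma}\label{lem-exist}
There is exactly one standing dark--bright soliton if $0<\omega<\omega_0$, and there is none if $\omega\geq\omega_0$.
\end{lemma}

\begin{proof}
Minimize $S$ over real pairs in $\Sigma$ with $u$ odd and $v$ even. The integrand is nonnegative, and $S$ controls $\|u'\|$, $\|1-u^2\|$, and $\|v\|_{H^1}$. A minimizer exists by weak compactness and Fatou's lemma, and we may replace it by $(\sgn(x)|u|,|v|)$. It solves (\ref{ode}), so it is either a standing dark--bright soliton or $(\tanh,0)$. The latter is not a minimizer if $\omega<\omega_0$.

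Now take two solutions, each of which is a standing dark--bright soliton or, if $\omega\geq\omega_0$, the pair $(\tanh,0)$. For both, $Q_2\geq0$ and $Q_1\geq0$ on odd functions. Applying (\ref{exact}) in both directions shows that every term on its right-hand side vanishes. The dark components then agree by Lemma \ref{lem-spectrum}, and the bright components agree because $\eta=0$.
\end{proof}

On the space $\cX$ of real pairs in $\cH^1\times H^1$, define
$$
B(Y):=Q_1(Y_1)+Q_2(Y_2),\qquad \ell(Y):=\int_\R(\varphi'Y_1+\psi'Y_2)\,dx .
$$

\begin{lemma}\label{lem-coercive}
There are $c_0,K>0$ with the following properties.
\begin{enumerate}
\item[(i)] If $(X_1,1)_\cH=0$, then $B(X)+\int_{-1}^1(\varphi X_1+\alpha\psi X_2)^2dx\geq c_0\|X\|_\cX^2$.
\item[(ii)] If $\Delta<0$ and $(Y_1,\varphi)_\cH=\langle Y_2,\psi\rangle=0$, then $B(Y)+K\ell(Y)^2\geq c_0\|Y\|_\cX^2$.
\item[(iii)] If $\Delta>0$, there is $Y\in H^1\times H^1$ with $\ell(Y)=0$ and $B(Y)<0$.
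\end{enumerate}
\end{lemma}

\begin{proof}
The form $B$ differs from the square of an equivalent norm on $\cX$ by a weakly continuous form, and so does the form in (i). Such a form is coercive on any closed subspace on which it is positive. By Lemma \ref{lem-spectrum}, $B$ has Morse index one, and its kernel is spanned by $(\varphi,0)$ and $(0,\psi)$.

On the subspace in (i), $B$ is nonnegative and vanishes only on its kernel. Since $\varphi^2$ and $\psi^2$ are linearly independent on $[-1,1]$, assertion (i) follows.

For the other two assertions, define
$$
\Theta(x):=-\frac1{k^2x}+\int_0^x\left(\frac1{\varphi^2}-1-\frac1{k^2s^2}\right)ds,\qquad Y_*:=\frac12(\varphi\Theta,\,-x\psi).
$$
The function $\varphi\Theta$ is smooth and $Y_*\in\cX$. From $\varphi^2\Theta'=1-\varphi^2$ we get $(-\partial_x^2-2\zeta)(\varphi\Theta)=2\varphi'$. The operator of $Q_2$ maps $-x\psi$ to $2\psi'$. Hence $B(Y_*,Y)=\ell(Y)$ for all $Y\in\cX$. Integrating by parts over $|x|>\varepsilon$ and letting $\varepsilon\to0$ gives
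$$
B(Y_*)=\frac14\int_\R\left[\Theta\,(\varphi^2-1)'-x(\psi^2)'\right]dx=\frac\Delta4 .
$$
If $\Delta\neq0$, the decomposition $\cX=\R Y_*\oplus\ker\ell$ is therefore $B$-orthogonal.

If $\Delta<0$, then $B\geq0$ on $\ker\ell$, and it vanishes there only on $\ker B$. So $B$ is coercive on the intersection of $\ker\ell$ with the subspace in (ii), and (ii) holds for large $K$. If $\Delta>0$, then $B$ takes a negative value on $\ker\ell$, and (iii) follows by density.
\end{proof}

\section{Stability and instability of standing solitons}\label{sec-standing}

Here we complete the proof of Theorem \ref{th-standing}.

\subsection{Stability for $\Delta<0$}

Write $U=\Phi+X+iY$ with $X,Y\in\cX$, and let $d:=\cD(U,\Phi)$ be small. Lemma \ref{lem-momentum} gives
\begin{equation}\label{Pexp}
P(U)=\pi-2\ell(Y)+O(d^2).
\end{equation}
As in \cite{Chiron}, we add the square of the momentum to the action:
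$$
\Lambda(U):=S(U)-S(\Phi)+K(P(U)-\pi)^2,\qquad P(U)-\pi\in(-\pi,\pi].
$$
This functional is conserved and invariant under the symmetries. By (\ref{exact}) and (\ref{Pexp}), $\Lambda(U)\leq Cd^2$.

Apply a symmetry $T$ to $U$ and consider the resulting quantities
$$
(X_1,1)_\cH,\qquad(Y_1,\varphi)_\cH,\qquad\langle Y_2,\psi\rangle .
$$
They are smooth functions of $(x_0,\theta_1,\theta_2)$ and $U\in\cH^1\times H^1$, as one sees by moving the translation onto the weights. At $U=\Phi$, their Jacobian in the parameters is diagonal with positive entries $(\varphi',1)_\cH$, $\|\varphi\|_\cH^2$, $\|\psi\|^2$. By the implicit function theorem, a symmetry with parameters of size $O(d)$ makes all three vanish. We replace $U$ by $TU$, which is still at distance $O(d)$ from $\Phi$.

On $[-1,1]$ we have $\eta=2(\varphi X_1+\alpha\psi X_2)+O(d^2)$. Hence (\ref{exact}), (\ref{Pexp}), and Lemma \ref{lem-coercive} give
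$$
\Lambda(U)\geq c_0\left(\|X\|_\cX^2+\|Y\|_\cX^2\right)+\tfrac12\|\eta\|^2-Cd^3 .
$$
Moreover, $\||u|^2-\varphi^2\|\leq\|\eta\|+C\|v-\psi\|$. We conclude that $\dist(U,\Phi)^2\leq C\Lambda(U)$ whenever $\dist(U,\Phi)$ is below a fixed threshold. Conservation of $\Lambda$ and continuity in time give the stated estimate.

\subsection{Instability for $\Delta>0$}

After the factor $e^{i\omega t}$ is removed from $v$, the linearized equations are
\begin{equation}\label{lin}
X_t=L_-Y,\qquad Y_t=-L_+X .
\end{equation}
Here $L_-$ is the operator of $B$ in $L^2\times L^2$, and
$$
\langle L_+X,X\rangle=B(X)+4\|\varphi X_1+\alpha\psi X_2\|^2+4\delta\|\psi X_2\|^2 .
$$
By Lemma \ref{lem-coercive}(i), $L_+$ is positive on a hyperplane, which does not contain the element $\Phi'$ of its kernel. So $L_+\geq0$ and $\ker L_+=\R\Phi'$. The essential spectrum of $L_+$ starts at $\min(4,\omega)$. On $\{\Phi'\}^\perp=\ker\ell$, the norm $\|Y\|_*:=\langle L_+^{-1}Y,Y\rangle^{1/2}$ is therefore equivalent to the $H^{-1}$ norm.

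\emph{Step 1: a growing mode.} Define $\lambda>0$ by
$$
-\lambda^2:=\inf\{B(Y):\ Y\in H^1\times H^1,\ \ell(Y)=0,\ \|Y\|_*=1\}.
$$
The infimum is negative by Lemma \ref{lem-coercive}(iii). The inequality
\begin{equation}\label{garding}
\|Y\|_{H^1}^2\leq B(Y)+C\|Y\|_{H^1}\|Y\|_{H^{-1}}
\end{equation}
shows that it is finite and that minimizing sequences are bounded. A weak limit $Y$ has $B(Y)\leq-\lambda^2$ and $\|Y\|_*\leq1$, so it is a minimizer. It satisfies $L_-Y+\lambda^2L_+^{-1}Y\in\R\Phi'$. With $X:=\lambda^{-1}L_-Y$ and $Z:=X+iY$, the function $e^{\lambda t}Z$ solves (\ref{lin}).

\emph{Step 2: the growth bound.} Take a solution of (\ref{lin}) whose data have unit $H^1$ norm. Both $\ell(Y)$ and $\langle L_+X,X\rangle+B(Y)$ are conserved. Let $Y^\perp$ be the projection of $Y$ onto $\{\Phi'\}^\perp$, and let $a(t):=\|Y^\perp\|_*$. Since $L_-\Phi'\in H^1$, we have $B(Y)\geq-\lambda^2a^2-Ca-C$. It follows that
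$$
|a'|\leq\|L_+X\|_*=\langle L_+X,X\rangle^{1/2}\leq\lambda a+C .
$$
Thus $a$ and $\langle L_+X,X\rangle^{1/2}$ are $O(e^{\lambda t})$ for $t\geq0$. So is $\|Y\|_{H^1}$, by (\ref{garding}) and $B(Y)\leq C$. So is $\langle X,\Phi'\rangle$, whose derivative is $\langle Y,L_-\Phi'\rangle$. Hence the flow of (\ref{lin}) is bounded by $Ce^{\lambda t}$ in $H^1$.

\emph{Step 3: the nonlinear flow.} The nonlinear terms are of second order in $H^1$. By Duhamel's formula and Step 2, there is $s_0>0$ such that the solution with data $\Phi+\varepsilon Z$ equals
$$
U_s=\Phi+sZ+O_{H^1}(s^2),\qquad s:=\varepsilon e^{\lambda t}\leq s_0,
$$
uniformly in $\varepsilon>0$. Suppose that $\Phi$ is stable. For each $s$ we can then choose $\varepsilon$ and a symmetry $T_s$ with $\cD(T_sU_s,\Phi)\leq s^2$. This gives $\cD(T_s\Phi,\Phi)=O(s)$, so the parameters of $T_s$ are $O(s)$. Dividing $T_sU_s-\Phi$ by $s$ and letting $s\to0$ along a subsequence, we find that $Z$ is a real combination of $\Phi'$, $(i\varphi,0)$, and $(0,i\psi)$. These are stationary solutions of (\ref{lin}), which contradicts $\lambda>0$.

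\subsection{The sign of $\Delta$}

The bound $\varphi^2+\alpha\psi^2<1$ and (\ref{ode}) control all derivatives of $\Phi$ when $\omega$ and $\delta$ are bounded.

Let $\omega\uparrow\omega_0$. Since $S(\Phi)\leq S(\tanh,0)$, every local limit of $\Phi$ lies in $\Sigma$. By Lemma \ref{lem-exist}, it equals $(\tanh,0)$. The convergence is uniform because $\varphi$ is monotone and $\alpha\psi^2<1-\varphi^2$. Hyperbolicity then gives uniform exponential decay. Hence $\Delta\to-4$.

Next we bound $\Delta$ from below. By concavity, $\varphi\leq\min(kx,1)$ for $x>0$. Since $(1-s^2)^2/s^2$ decreases on $(0,1]$, we obtain $\Delta\geq\|\psi\|^2-16/(3k)$. Put $\psi_0:=\psi(0)$ and $q:=(\omega+\delta\psi_0^2)^{1/2}$. By (\ref{first}), $k\geq q\psi_0$. On a maximal interval where $\psi'<0$,
$$
(\psi'^2-\omega\psi^2-\delta\psi^4)'=-4\alpha\zeta\psi\psi'>0,
$$
and the expression in brackets is nonpositive at the right endpoint. Hence $\psi'\geq-q\psi$ beyond the last point where $\psi=\psi_0$, and $\|\psi\|^2\geq\psi_0^2/q$. Therefore
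$$
k\Delta\geq\psi_0^3-\tfrac{16}{3}.
$$
Let $\varepsilon^2:=\omega+2\delta/\alpha\to0$. The inequality $Q_2(e^{-\varepsilon|x|})\geq0$ gives $\alpha\int\zeta e^{-2\varepsilon|x|}dx\leq\varepsilon$. As $\zeta$ is positive and uniformly Lipschitz, $\zeta(0)\to0$. So $\psi_0^3\to\alpha^{-3/2}$, which exceeds $16/3$ for $\alpha\leq0.3$. Theorem \ref{th-standing} is proved.

\section{Existence of traveling solitons}\label{sec-travel}

Here we prove Theorem \ref{th-travel}. Fix $m$ and $p$ as in its statement, and write $y:=1-f^2$. For real pairs,
$$
E(f,g)=\int_\R\left[f'^2+g'^2+y^2-2\alpha yg^2+\beta g^4\right]dx .
$$

\subsection{Reduction to the moduli}

Let $I(f):=m+\int y^2f^{-2}dx$, which is infinite if $f$ has a zero. If $u=fe^{i\theta}$ does not vanish and $b:=\im(\bar vv')/|v|$, with $b=0$ where $v=0$, then
\begin{equation}\label{phases}
E(U)-E(f,|v|)=\|f\theta'\|^2+\|b\|^2,\qquad P(U)=\int_\R(-y\theta'+|v|b)\,dx\mod2\pi .
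\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
E(U)\geq E(|u|,|v|)+\frac{p^2}{I(|u|)}\qquad\mbox{if }N(U)\leq m\mbox{ and }P(U)\in[p,\pi].
\end{equation}
This is also true, trivially, if $u$ vanishes.

To allow for mass and momentum that spread to infinity, we relax the problem. Let $\Gamma(I):=p^2/I$ for $I\geq p$, and $\Gamma(I):=2p-I$ for $I\leq p$. Then $\Gamma$ is $C^1$, $\Gamma'\geq-1$, and $\Gamma(I)\leq p^2/I$. We minimize
$$
\cF(f,g):=E(f,g)+\Gamma(I(f))\quad\mbox{over}\quad (f,g)\in\Sigma,\quad f,g\geq0,\quad\|g\|^2\leq m .
$$
By (\ref{CS}), $\inf\cF\leq e(m,p)$. As in Lemma \ref{lem-gwp}, $\cF$ is bounded below and controls the $H^1$ norms of $1-f$ and $g$.

Put $\hat f:=\min(f,1/f)$, $f^\sharp:=1-(1-\hat f)^*$, and $g^\sharp:=g^*$, where $*$ is the symmetric decreasing rearrangement. The two steps $(f,g)\mapsto(\hat f,g)\mapsto(f^\sharp,g^\sharp)$ preserve $I$ and $\|g\|$, and neither increases any of the five terms of $E$. For the first step this is pointwise. For the second it follows from the P\'olya--Szeg\H{o} and Hardy--Littlewood inequalities. We call a pair \emph{symmetric} if $(f,g)=(f^\sharp,g^\sharp)$.

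\begin{lemma}\label{lem-profile}
Let $(f,g)$ be a symmetric minimizer of $\cF$. Then $f,g>0$, $\|g\|^2=m$, and (\ref{ode}) holds with $c=p/I(f)\in(0,1)$ and $\omega>0$. Moreover, $f'>0>g'$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
\emph{Step 1: $f(0)>0$.} Suppose that $f(0)=0$, so that $\cF(f,g)=E(f,g)$. Fix $q\in(p,\pi)$, and let $u:=f$ for $x>0$ and $u:=e^{iq}f$ for $x<0$. Then $P(u,g)=q$. For small complex $h\in C_c^\infty$, inequality (\ref{CS}) gives
$$
E(u+h,g)\geq\cF(|u+h|,g)\geq E(u,g).
$$
Hence $u''+2\zeta u=0$, and $u$ is $C^1$. As $e^{iq}$ is not real, this forces $u'(0)=u(0)=0$. So $u\equiv0$, a contradiction.

The Euler--Lagrange equations are now (\ref{ode}), with $c^2=-\Gamma'(I(f))\in(0,1]$ and $\omega\geq0$. If $\|g\|^2<m$, we have $\omega=0$.

\emph{Step 2: $c<1$ and $g>0$.} Take $0\leq h\in C_c^\infty$ with $\|h\|^2=m$, and consider the test pair $\tilde g=\sqrt\varepsilon\,h(\varepsilon x)$, $\tilde f^2=1-s\tilde g^2$ with $s>0$. With $c_1:=\min(1,p/m)$,
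$$
\cF(\tilde f,\tilde g)-\cF(1,0)=\varepsilon\|h\|_{L^4}^4\left[(1-c_1^2)s^2-2\alpha s+\beta\right]+o(\varepsilon).
$$
The assumption $m<m_*(p)$ implies $\delta<\beta c_1^2$, so the bracket is negative for some $s$. Thus $(f,g)\neq(1,0)$.

If $c=1$, then $f''=f[y^2(1+2f^2)f^{-4}+2\alpha g^2]\geq0$. A bounded convex function is constant, so $(f,g)=(1,0)$, which has been excluded. Hence $c<1$ and $c=p/I(f)$.

If $g\equiv0$, then $0\leq y\not\equiv0$. The operator $-\partial_x^2-2\alpha y$ then has a negative direction, which contradicts minimality. So $g>0$, and $f$ is not constant. On $(0,\infty)$, differentiating (\ref{ode}) shows that $f'\geq0$ and $-g'\geq0$ are supersolutions of scalar linear equations. They are positive by the strong maximum principle.

\emph{Step 3: $\omega>0$.} Suppose that $\omega=0$. On $[0,\infty)$ the function $z:=g'/g\leq0$ satisfies $z'+z^2=2(\beta g^2-\alpha y)\to0$. It cannot stay away from zero at infinity, since it would then blow up. Integrating up to a sequence of points along which $z\to0$ gives
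\begin{equation}\label{tail}
\alpha\int_x^\infty y\leq\beta\int_x^\infty g^2,\qquad x\geq0 .
\end{equation}
Since $f^{-4}-1\geq2y$, we also have $f''\geq2f[\alpha g^2-(1-c^2)y]$. Integrating this and using $f'\geq0$ gives
$$
\alpha f(x)\int_x^\infty g^2\leq(1-c^2)\int_x^\infty y .
$$
Combining the two inequalities as $x\to\infty$, we get $\beta c^2\leq\delta$. This is impossible if $\delta\leq0$.

If $\delta>0$, then $\zeta>0$ by (\ref{maxp}). Hence $f''\leq c^2f^{-3}$, and $f'^2\leq c^2(f_0^{-2}-f^{-2})$ with $f_0:=f(0)$. The substitution $f=f_0/\cos s$ yields
$$
p\geq c\int_\R\frac{y^2}{f^2}\,dx\geq2\int_0^{\arccos f_0}\left(1-\frac{f_0^2}{\cos^2s}\right)^2ds\geq2\arccos f_0-4f_0\geq\pi-8f_0 .
$$
With (\ref{tail}) at $x=0$, we obtain
$$
p=cI(f)\leq m\sqrt{\frac\delta\beta}\left(1+\frac{\beta}{\alpha f_0^2}\right)\leq\frac{m\,p}{m_*(p)}<p .
$$
This contradiction shows that $\omega>0$, and hence that $\|g\|^2=m$.
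\end{proof}

\begin{lemma}\label{lem-compact}
Every minimizing sequence $(f_n,g_n)$ of $\cF$ has a subsequence which, after translations, converges in $H^1$ to a symmetric minimizer.
\end{lemma}

\begin{proof}
The symmetric pairs $(f_n^\sharp,g_n^\sharp)$ are also minimizing. By monotonicity, $1-f_n^\sharp$ and $g_n^\sharp$ are bounded by $C|x|^{-1/2}$. So a subsequence converges to some $(f,g)$ weakly in $H^1$ and uniformly, and the cubic and quartic terms converge. We may assume that $\|1-(f_n^\sharp)^2\|^2\to\|y\|^2+\sigma$ with $\sigma\geq0$. Since $y^2f^{-2}=y^2+y^3f^{-2}$, we have $I(f_n^\sharp)\to I(f)+\sigma$; if $f(0)=0$, this holds by Fatou's lemma. Therefore
$$
\inf\cF=\cF(f,g)+\lim\left(\|(f_n^\sharp-f)'\|^2+\|(g_n^\sharp-g)'\|^2\right)+\left[\sigma+\Gamma(I(f)+\sigma)-\Gamma(I(f))\right].
$$
The last two terms are nonnegative. So they vanish, and $(f,g)$ is a minimizer. By Lemma \ref{lem-profile}, $I(f)>p$, which forces $\sigma=0$, and $\|g\|^2=m$. Thus the symmetric pairs converge in $H^1$.

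Since $\cF(f_n,g_n)-\cF(f_n^\sharp,g_n^\sharp)\to0$, each term of $E$ has the same limit along the two sequences. In particular,
\begin{equation}\label{terms}
\|\hat f_n'\|\to\|f'\|,\qquad\|g_n'\|\to\|g'\|,\qquad\int_\R(1-f_n^2)g_n^2\,dx\to\int_\R yg^2\,dx>0 .
\end{equation}
Both $w=1-f$ and $w=g$ satisfy $w''\leq Cw$, and hence $w'^2\leq Cw^2$. By Lemma \ref{lem-rearr}, translates of $\hat f_n$ and of $g_n$ converge to $f$ and $g$ in $H^1$. By the last limit in (\ref{terms}), the relative translation is bounded, and each of its limits $x_0$ satisfies $\int y\,g(\cdot-x_0)^2\geq\int yg^2$. As $y$ and $g$ decrease strictly in $|x|$, this gives $x_0=0$. So one sequence of translations serves for both components.

Since $f<1$, on any bounded interval and for large $n$ we have either $f_n\equiv\hat f_n$ or $f_n\equiv1/\hat f_n$. The second case is excluded by the last limit in (\ref{terms}). Finally, $|1-f_n|\leq C(1-\hat f_n)$ and $|f_n'|\leq C|\hat f_n'|$, so $f_n-f\to0$ in $H^1$.
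\end{proof}

\subsection{Proof of Theorem \ref{th-travel}}

A symmetric minimizer $(f,g)$ defines a soliton (\ref{wave}) with $N=m$, $P=cI(f)=p$, and $E=E(f,g)+c^2I(f)=\cF(f,g)$. Hence $e(m,p)=\min\cF$, and this soliton is a ground state.

Let $U_n$ be any sequence with $(E,N,P)(U_n)\to(e(m,p),m,p)$. By the argument for (\ref{CS}), the pairs $(|u_n|,\sqrt{m/N(U_n)}\,|v_n|)$ form a minimizing sequence for $\cF$. By Lemma \ref{lem-compact}, we may assume that they converge to a symmetric minimizer $(f,g)$. In particular, $u_n=f_ne^{i\theta_n}$ does not vanish for large $n$, and (\ref{phases}) gives
$$
\|f_n\theta_n'\|^2+\|b_n\|^2\to p^2/I(f).
$$
The real integral representing $P(U_n)$ in (\ref{phases}) thus has modulus at most $p+o(1)$. It tends to $p$ modulo $2\pi$, and $p<\pi$, so it tends to $p$. The Cauchy--Schwarz inequality is therefore asymptotically an equality, and
$$
(f_n\theta_n',\,b_n)\to c\,(-y/f,\,g)\quad\mbox{in }L^2 .
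$$
After constant phase rotations, $U_n$ converges in $\Sigma$ to the soliton (\ref{wave}).

This describes all ground states and proves that $\cG(m,p)$ is compact. If $\cG(m,p)$ were not stable, there would be solutions $U_n$ with data converging to $\cG(m,p)$ and times $t_n$ such that $U_n(t_n)$ stays away from its orbit. By Lemma \ref{lem-gwp}, the previous paragraph applies to the sequence $U_n(t_n)$, which is a contradiction.

\section{Stability of individual traveling solitons}\label{sec-individual}

If $\cG(m,p)$ is finite, each of its elements is stable. Indeed, distinct elements have moduli at positive $L^\infty$ distance modulo translations, while the moduli of a solution are continuous in time with values in $L^\infty$. It remains to count the ground states.

\subsection{Proof of Theorem \ref{th-individual}}

Let $L$ be the linearization of (\ref{ode}) with respect to $(f,g)$. It is a self-adjoint matrix Schr\"odinger operator with off-diagonal entry $4\alpha fg$. Its potential tends to ${\rm diag}(4-4c^2,\omega)$, so $L$ is Fredholm of index zero when $0<c<1$ and $\omega>0$.

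\begin{lemma}\label{lem-sturm}
At a ground state, no nonzero even $w\in\ker L$ is orthogonal to both $(f^{-3}-f,0)$ and $(0,g)$.
\end{lemma}

\begin{proof}
On $(0,\infty)$ write $w=(f'a,g'b)$, and put $G:=-4\alpha fgf'g'>0$. Since $L(f',g')=0$, the equation $Lw=0$ becomes
$$
(f'^2a')'=G(a-b)=-(g'^2b')' .
$$
The Wronskians $J:=f'^2a'$ and $g'^2b'$ vanish at infinity, so $g'^2b'=-J$. Thus
$$
J'=G(a-b),\qquad(a-b)'=(f'^{-2}+g'^{-2})J .
$$
If $J$ and $a-b$ vanish at the same point, then $w$ is a multiple of the odd function $(f',g')$, so $w=0$. Otherwise, $J(a-b)\geq0$ at some point would make $|J|$ increase from that point on, which contradicts $J\to0$.

Hence, after a change of sign, $J>0$ and $a<b$ on $(0,\infty)$. Then $a$ increases, $b$ decreases, and $\sup a\leq\inf b$. So either $a<0$ everywhere or $b>0$ everywhere. One component of $w$ therefore has a fixed sign, whereas $f^{-3}-f$ and $g$ are positive.
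\end{proof}

Consider the solutions $(f,g,c,\omega)$ of (\ref{ode}) with even $f-1,g\in H^2$, $f>0$, $0<c<1$, and $\omega>0$. Let $\cM$ be the set of those at which the derivative of (\ref{ode}) in all four variables is onto. The derivatives in $c$ and $\omega$ are nonzero multiples of the two vectors in Lemma \ref{lem-sturm}. So $\cM$ contains every set $\cG(m,p)$, which is compact in $\cM$ by Theorem \ref{th-travel} and (\ref{ode}). By the analytic implicit function theorem, $\cM$ is a real-analytic surface with countably many components.

On $\cM$, let $N=\|g\|^2$ and $P=c\,(N+\int y^2f^{-2}dx)$. The map $\Pi:=(N,P)$ is analytic. By (\ref{ode}), the energy of the soliton (\ref{wave}) satisfies
\begin{equation}\label{dE}
dE=2c\,dP-\Omega\,dN,\qquad\Omega:=\omega+c^2 .
\end{equation}

We use two facts from real-analytic geometry \cite{BM}. A proper analytic subset of a connected surface is a countable union of points and connected analytic curves. An analytic set contains an arc issuing from each of its non-isolated points.

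For a component $\cM'$ of $\cM$, let $\varrho$ be the maximal rank of $d\Pi$. If $\varrho=0$, we call the single value of $\Pi$ on $\cM'$ exceptional. Otherwise, we decompose the set $\{{\rm rank}\,d\Pi<\varrho\}$ into countably many points and curves. We call exceptional the values of $\Pi$ at these points and on those curves where $\Pi$ is constant. There are countably many exceptional values. Let $(m,p)$ be any other pair in Theorem \ref{th-travel}.

\emph{Case $\varrho=2$.} An arc in $\Pi^{-1}(m,p)\cap\cM'$ would lie in $\{{\rm rank}\,d\Pi<2\}$. It would meet one of the curves in uncountably many points, and $\Pi$ would equal $(m,p)$ on that curve. This is excluded, so the fiber is discrete in $\cM'$.

\emph{Case $\varrho=1$.} Now $\Pi$ is constant on all the curves, so $d\Pi$ has rank one along the fiber, which is a smooth curve. By (\ref{dE}), $E$ is locally constant on it. Hence $\cG(m,p)\cap\cM'$ is open in the fiber and compact. If it is not empty, it contains a closed regular curve $\mathcal C$.

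By the constant rank theorem, the range of $d\Pi$ along $\mathcal C$ is spanned by a fixed vector $(n_0,p_0)$. Differentiating (\ref{dE}) gives $2\,dc\wedge dP=d\Omega\wedge dN$, so $2p_0\dot c=n_0\dot\Omega$ along $\mathcal C$. Thus $(c,\Omega)$ maps $\mathcal C$ into a straight line, and $\dot c=\dot\omega=0$ at some point of $\mathcal C$. There $w:=(\dot f,\dot g)$ is a nonzero even element of $\ker L$. The relations $\dot N=\dot P=0$ say that $w$ is orthogonal to both vectors in Lemma \ref{lem-sturm}, which is impossible.

We conclude that $\cG(m,p)$ is compact and discrete, hence finite. Theorem \ref{th-individual} is proved.

\subsection{Proof of Theorem \ref{th-manakov}}

The case $c=0$ follows from Theorem \ref{th-standing} and Remark \ref{rem-exact}. By reflection, it remains to treat $c>0$.

We first show that every ground state belongs to the family (\ref{manakov}). Put $\kappa^2:=\omega$ and $r^2:=c^2+\kappa^2$. For $\alpha=\beta=1$, system (\ref{ode}) has a second first integral:
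$$
(f'g-fg')^2+c^2g^2f^{-2}=r^2\left[g'^2+g^2(1-\kappa^2+\zeta)\right].
$$
Indeed, both sides vanish at infinity and have derivative $-2r^2fg(f'g-fg')$. At $x=0$, with $s:=\zeta(0)-\kappa^2$, this gives $c^2=r^2f(0)^2(1+s)$. Identity (\ref{first}) at $x=0$ then reduces to
$$
s^2\left(1-r^2f(0)^2\right)=0 .
$$
If $rf(0)=1$, then $s=c^2-1$ and $g(0)^2=-(r-1/r)^2$, which is impossible. So $s=0$, $f(0)=c/r$, and $g(0)^2=\kappa^2(r^{-2}-1)$. Hence $r<1$, and $(f,g)$ is the profile of (\ref{manakov}) by uniqueness for (\ref{ode}).

Write $(\kappa,c)=r(\cos\vartheta,\sin\vartheta)$ with $0<r<1$ and $0<\vartheta<\pi/2$. For the soliton (\ref{manakov}),
$$
N=2(r^{-1}-r)\cos\vartheta,\qquad P=\pi-2\vartheta-r^2\sin2\vartheta\in(0,\pi).
$$
Each level set of $N$ is a graph $r=r(\vartheta)$ over $(0,\pi/2)$, and along it
$$
\frac{dP}{d\vartheta}=-\frac{2\left[(1+r^2)^2-4r^2\sin^2\vartheta\right]}{1+r^2}<0 .
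$$
So distinct solitons have distinct values of $(N,P)$. Given a soliton with $c>0$, Theorem \ref{th-travel} applies to its mass and momentum, since $\delta=0$. The set $\cG(m,p)$ is not empty and can contain only this soliton, which is therefore stable.

\section{Conclusion}\label{sec-concl}

The whole family of dark--bright solitons of the Manakov system is orbitally stable. For general couplings, stability holds for the traveling ground states, but it fails for some standing solitons. The weighted space of \cite{PP} separates the stable standing solitons from the unstable ones through the integral (\ref{Delta}).

The following questions are not settled here.

\medskip\noindent{\bf 1.} Theorem \ref{th-standing} leaves out the borderline case $\Delta=0$ and the standing solitons of immiscible mixtures.

\medskip\noindent{\bf 2.} We do not know whether the exceptional set in Theorem \ref{th-individual} is always empty, as it is for the Manakov system.

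\medskip\noindent{\bf 3.} We do not treat traveling waves which are not ground states, and we do not claim that every wave constructed in \cite{LM} is a ground state in our sense. For $\delta>0$, the bound $m_*(p)$ has not been optimized.

\appendix

\section{Expansion of the momentum}

\begin{lemma}\label{lem-momentum}
Expansion (\ref{Pexp}) holds when $d=\cD(U,\Phi)$ is small.
\end{lemma}

\begin{proof}
The argument follows the scalar case \cite{GS,PP}. The function $|u|^2-\varphi^2$ is uniformly small, so we can take $R=1$ in the definition of $P$. Write $j=j_1+j_2$, where
$$
j_1:=\varphi Y_1'-\varphi'Y_1=\varphi^2(Y_1/\varphi)',\qquad j_2:=X_1Y_1'-X_1'Y_1 .
$$
Since $u$ is bounded, $\|j\|\leq Cd$. Replacing $|u|^{-2}$ by $\varphi^{-2}$ on $|x|>1$ therefore costs $O(d^2)$. The contribution of $j_2$ is then $O(d^2)$, because $1-\varphi^{-2}$ decays exponentially. At $x=\pm1$ we have $\arg u=\arg\varphi+Y_1/\varphi+O(d^2)$. The constant terms give $\pi$, and the linear terms add up to
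$$
\lim_{R\to\infty}\left(\int_{-R}^Rj_1\,dx-\frac{Y_1}{\varphi}\Big|_{-R}^{R}\right)=-2\int_\R\varphi'Y_1\,dx .
$$
Finally, $\int\im(\bar vv')\,dx=-2\int\psi'Y_2\,dx+O(d^2)$.
\end{proof}

\section{Compactness from rearrangements}

The following lemma is a one-dimensional version of a principle of Burchard and Guo \cite{BG}.

\begin{lemma}\label{lem-rearr}
Let $w\in H^1\cap C^1$ be even, with $w'<0$ on $(0,\infty)$ and $|w'|\leq Cw$. Let $0\leq w_n\in H^1$ satisfy $w_n^*\to w$ in $H^1$ and $\|w_n'\|\to\|w'\|$. Then translates of $w_n$ converge to $w$ in $H^1$.
\end{lemma}

\begin{proof}
Define $\gamma$ by $\gamma(w(x))=|w'(x)|$, and extend it by zero outside $(0,w(0)]$. It is continuous and $\gamma(s)\leq C|s|$. Hence $\|\gamma(w_n)\|=\|\gamma(w_n^*)\|\to\|w'\|$. Translate $w_n$ so that it attains its maximum at $0$. Then $w_n(0)\to w(0)$, and
$$
\|w_n'+\sgn(x)\gamma(w_n)\|^2=\|w_n'\|^2+\|\gamma(w_n)\|^2-4\int_0^{w_n(0)}\gamma(s)\,ds\to0 .
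$$
Any weak limit $h\in H^1$ thus satisfies $h'=-\sgn(x)\gamma(h)$ and $h(0)=w(0)$. By separation of variables, $h$ is obtained from $w$ by inserting an interval on which it equals $w(0)$. Since $\|h\|\leq\lim\|w_n\|=\|w\|$, this interval is trivial and $h=w$. The $H^1$ norms converge, so the convergence is strong.
\end{proof}

\end{document}
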